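\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Am}{\AA$^{-1}$}
\newcommand{\pv}{{\bf p}}
\newcommand{\qv}{{\bf q}}
\newcommand{\kv}{{\bf k}}
\newcommand{\wv}{{\bf w}}
\newcommand{\Qv}{{\bf Q}}

\begin{document}

\title{Undamped excitations in liquid $^4$He beyond the end of the
Landau spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The hybridization model for the high momentum end of the $^4$He spectrum
is extended to three rotons. A weak attraction between rotons carries the
known branch only to about twice the roton momentum $Q_R$. We show that the
same attraction produces a further undamped excitation throughout an
interval around $3Q_R\approx5.8$~\Am. Slightly below $3Q_R$ this state is
bound more than 580 times as strongly as a pair. At $3/2$ of the momentum
where the known branch ends there are infinitely many undamped levels.
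They form an Efimov series with an energy ratio close to 330 instead of the
usual 515. The results are analytic and hold in the weak-coupling limit of
the model.
\end{abstract}

\maketitle

The largest momentum at which superfluid $^4$He supports an undamped
excitation has been discussed since 1959, when Pitaevskii showed that decay
into two rotons stops the rise of the single-excitation branch
\cite{Pit59}. The branch levels off near $2\Delta$, where
$\Delta\approx0.74$~meV is the roton energy, and its fate then depends on
the interaction between rotons. Repulsion makes it terminate. Attraction,
however weak, binds two rotons whose total momentum is less than twice the
roton momentum $Q_R\approx1.92$~\Am\ \cite{Pit70,PitFomin}. In that case the
branch turns continuously into the bound pair, as described by Zawadowski,
Ruvalds, and Solana \cite{ZRS}.

Pistolesi analyzed neutron data with a model containing the one- and
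two-excitation amplitudes and their interference \cite{Pistolesi}. He
obtained an attractive interaction, $V_4\approx-4.7$~meV\,\AA$^3$, and an
undamped line below $2\Delta$ up to $Q=3.6$~\Am. Further measurements lose
the line at about the same momentum \cite{Glyde,Godfrin}, and agree well
with dynamic many-body theory \cite{DMBT,Godfrin}. The plateau is expected
to end at $2Q_R$, where the two rotons become parallel \cite{Beauvois}.

This limit, however, concerns two-roton states only. Three-roton bound
states have been considered at zero total momentum, in connection with light
scattering \cite{Voith}, but we know of no treatment beyond $2Q_R$. The
argument that binds two rotons does not apply there. Just below $3Q_R$ the
lowest continuum consists of a pair and a roton moving with equal
velocities, and its threshold has no logarithmic singularity, so binding is
not automatic. The closest results belong to other systems: Efimov states of
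magnons at a resonance tuned by the anisotropy \cite{Nishida}, and trimers
of atoms whose dispersion is modified by spin-orbit coupling
\cite{Shi,CuiYi,Guan}.

Here we show that undamped excitations reappear near $3Q_R$ as a consequence
of the two-roton attraction alone. We keep the resonant part of the model of
Ref.~\cite{Pistolesi}. Let $b^\dag_\pv$ create a roton with $p=Q_R+u$,
$|u|<\Lambda<Q_R/4$, and energy $\Delta+\xi_p$, where $\xi_p=u^2/2\mu$ and
$\hbar=1$. Let $d^\dag_\qv$ create a bare excitation with
$|q-2Q_R|<2\Lambda$ and energy $2\Delta+\epsilon_q$. In unit volume,
\begin{align}
H={}&\sum_\pv(\Delta+\xi_p)b^\dag_\pv b_\pv
 +\sum_\qv(2\Delta+\epsilon_q)d^\dag_\qv d_\qv\nonumber\\
&+V_3\sum_{\pv,\pv'}\big(b^\dag_\pv b^\dag_{\pv'}d_{\pv+\pv'}
 +{\rm h.c.}\big)\nonumber\\
&+\frac{V_4}{2}\sum_{\pv,\pv',\pv''}
 b^\dag_\pv b^\dag_{\pv'}b_{\pv''}b_{\pv+\pv'-\pv''}.
\label{H}
\end{align}
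As in Ref.~\cite{Pistolesi}, the vertices are momentum independent,
$V_4\le0$, and the bare branch lies above $2\Delta$. We take $\epsilon_q$
smooth and bounded away from zero. The number of rotons is conserved if $d$
is counted as two. For a pair with momentum $q$ and energy $2\Delta+z$,
elimination of $d$ gives the attraction
\begin{equation}
V(q,z)=V_4-\frac{2V_3^2}{\epsilon_q-z}<0 .
\end{equation}
The small parameter is $g=\mu Q_R|V(2Q_R,0)|/4\pi$, and weak coupling means
that $V_4$ and $V_3^2$ are scaled down together. From now on $\mu=Q_R=1$.

We first need the two-roton problem in a form valid across $q=2Q_R$. The
poles of the density response are the zeros of
\begin{align}
D(q,z)&=2\pi q\left[\,|V(q,z)|^{-1}-\Pi(q,z)\right],\\
\Pi(q,z)&=\int\frac{d^3p}{(2\pi)^3}\,
 \frac{1}{\xi_p+\xi_{|\qv-\pv|}-z}.\nonumber
\end{align}
Put $U=q-2$, $u_+=u_1+u_2\ge U$, and $u_-=(u_1-u_2)/2$, where 1 and 2 label
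the rotons. The measure is $2\pi p_1p_2\,du_+du_-/q$, and the denominator is
$u_-^2+h^2$ with $h^2=u_+^2/4-z$. Integration over $u_-$ gives
$\pi(1+u_++u_+^2/4+h^2)/h$, plus terms regular at $h=0$. The singular term
has the primitive $\pi[2\ln(u_+/2+h)+(4+u_+)h]$. For small $U$ and $z$ it
follows that
\begin{align}
D&=\ln(y/\kappa)+R(U,\gamma),\label{D}\\
\gamma&=\sqrt{U^2/4-z},\qquad y=\gamma+U/2 .\nonumber
\end{align}
Here $\kappa=\Lambda'e^{-1/g}$, with $\Lambda'$ independent of $g$. The
remainder $R$ is continuously differentiable, vanishes at the origin, and
has a gradient $O(1/g)$. We shall also use the bound
$\Pi=O(\ln\zeta^{-1})$, valid for any $q$ in our range when $z$ lies a small
distance $\zeta$ below the two-roton threshold.

For $|U|\ll g$ the pole is at $y=\kappa$, that is
\begin{equation}
z=\kappa U-\kappa^2,\qquad U<2\kappa .
\label{pair}
\end{equation}
This line becomes tangent to the threshold $z=U^2/4$ and ends there, at
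$Q_c=2+U_c$ with $U_c=2\kappa[1+O(\kappa/g)]$. The end point is the decay
into parallel rotons of Ref.~\cite{Pit59}. As expected, it is exponentially
close to $2Q_R$.

Consider now three rotons with total momentum $Q=3+\delta$ and energy
$3\Delta+E$, below the threshold of three free rotons. We follow the method
of Skorniakov and Ter-Martirosian \cite{STM}. Let $A$ integrate the
symmetric wave function over the relative momentum of one pair, at fixed
spectator momentum $\pv$. After elimination of $d$, the operator
$H-3\Delta-E$ becomes $H_0-E-3A^\dag|V|A$, with
$H_0=\xi_p+\xi_{p'}+\xi_{p''}$. Set $C=|3V|^{1/2}A(H_0-E)^{-1/2}$. Since
$1-C^\dag C$ and $1-CC^\dag$ have equally many negative directions, the
number of states below $3\Delta+E$ equals the number of negative directions
of
\begin{align}
W_E[\phi]={}&\int\frac{d^3p}{(2\pi)^3}\,
 \frac{D(q,E-\xi_p)}{2\pi q}\,\phi(\pv)^2\nonumber\\
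&-2\int\frac{d^3p\,d^3p'}{(2\pi)^6}\,
 \frac{\phi(\pv)\phi(\pv')}{H_0-E}.
\label{W}
\end{align}
Here $q=|\Qv-\pv|$, $\pv''=\Qv-\pv-\pv'$, and all rotons lie in the shell.
The second term is a compact operator. If $D$ has a positive lower bound,
the spectrum below $3\Delta+E$ therefore consists of finitely many discrete
levels. A single trial function with $W_E<0$ then proves that an undamped
state exists.

Convenient variables are $t=q+p-Q$ and $K=p+p'+p''-Q$, for which
$U=\delta-u+t$. For axially symmetric $\phi$,
\begin{align}
d^3p&=(2\pi pq/Q)\,du\,dt,\nonumber\\
d^3p\,d^3p'&=(2\pi pp'p''/Q)\,du\,du'dK\,dt\,d\vartheta ,
\label{measure}
\end{align}
where $0\le t\le K$ and $\vartheta$ is the azimuth of the pair. At fixed
moduli, $t$ is thus uniformly distributed in $[0,K]$, and by symmetry so is
$t'$.

We test energies on the line
\begin{equation}
E=\lambda\delta-\tfrac32\lambda^2,\qquad
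L\equiv3-\delta/\lambda\ge0 .
\label{line}
\end{equation}
By Eq.~(\ref{pair}), $\lambda=\kappa$ gives the edge of the pair-plus-roton
continuum, to leading order. At $L=0$ the line touches the threshold
$\delta^2/6$ of three free rotons. Write $u=\lambda(1+x)$, and measure $t$
and $K$ in units of $\lambda$. Without approximation, $H_0-E=\lambda^2J$,
$U=2\lambda(1-a)$, $\gamma=\lambda\hat\gamma$, and $y=\lambda\hat y$, where
\begin{align}
J&=K+\tfrac12\left[x^2+x'^2+(K-L-x-x')^2\right],\nonumber\\
a&=\tfrac12(L+x-t),\qquad \hat\gamma^2=a^2+t+x^2/2,\nonumber\\
\hat y&=1+\hat\gamma-a\ge1 .
\label{scaled}
\end{align}
Dropping $R$ and replacing the factors $p,p',p''$ and $Q$ in
Eq.~(\ref{measure}) by 1 and 3, we find that $W_E$ is a positive multiple of
$\ln(\lambda/\kappa)+Y-X$, with
\begin{align}
Y&=\frac1N\int dx\,dt\;\phi^2\ln\hat y,\qquad
N=\int dx\,dt\;\phi^2,\nonumber\\
X&=\frac1{\pi N}\int dx\,dx'\!\int_0^\infty\! K\,dK\;
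 \frac{\langle\phi\,\phi'\rangle}{J}.
\label{XY}
\end{align}
The brackets denote the average over directions at fixed moduli. For trial
functions supported in $|x|,t=O(1+L)$, the terms dropped are
$O[(|\delta|+\lambda)/g]$.

At bounded $L$ the angles are small. In terms of the scaled transverse
momenta, $t=3k^2/4$ and $K=k^2+k'^2+\kv\cdot\kv'$. Hence $N(Y-X)$ equals
$3/4\pi$ times
\begin{equation}
\int dx\,d^2k\,\phi^2\ln\hat y
-\frac1{\pi^2}\int dx\,d^2k\,dx'd^2k'\,\frac{\phi\,\phi'}{J}.
\label{flat}
\end{equation}

We can now state the main result. {\em There are constants $\sigma>1$ and
$c>0$ such that, for all sufficiently small $g$ and every
$-cg\le\delta\le3\sigma\kappa$, three rotons of total momentum $3+\delta$
have a discrete level below the continuum, with energy}
\begin{equation}
\omega_3<3\Delta+\sigma\kappa\,\delta-\tfrac32(\sigma\kappa)^2 .
\label{main}
\end{equation}
The width of this interval is of order $gQ_R$, so it is not exponentially
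small. The interval also extends past $3Q_c/2$, where no bound pair is
present at the threshold.

To prove this we take $\lambda=\sigma\kappa$ and check first that the
continuum does not reach below the line (\ref{line}). Free rotons do not,
because $J\ge0$. For spectators with $\gamma\le c_1g$ we have
$|U|\le2\gamma+2\lambda$. A small constant $c_1$ then makes
$|R|<\frac12\ln\sigma$, and $\hat y\ge1$ gives $D>\frac12\ln\sigma$.

For $\gamma>c_1g$, consider the distance $\zeta$ of $z=E-\xi_p$ from the
pair threshold. If $U\ge0$, then $\zeta=\gamma^2$. If $U<0$, then
$U^2/4\le\delta^2/2+\xi_p$, so that
$\zeta=-z\ge(\gamma^2-\delta^2/2-E)/2$. For $c<c_1/2$, $\zeta$ is at least
of order $g^2$ in both cases. Thus $\Pi=O(\ln g^{-1})\ll1/|V|$, and $D$ is
again positive. Since $D$ decreases with $z$, the same holds at all lower
energies.

It remains to make $X-Y$ positive, uniformly in $L$. Two bounds on $\hat y$
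follow from $\hat\gamma\le(\hat\gamma^2+\ell^2)/2\ell$, with $2\ell=L$ and
$2\ell=L-t>0$ respectively:
\begin{align}
\ln\hat y&\le\hat y-1\le
 \left(\tfrac34x^2+t-\tfrac12xt+\tfrac14t^2\right)/L,\label{b1}\\
\hat y&\le\left(L+\tfrac34x^2\right)/(L-t).\label{b2}
\end{align}

For $L\ge20$ we choose $\phi=e^{-x^2/L}\,\theta(L-t)$, for which
$N=L\sqrt{\pi L/2}$. Equation~(\ref{b2}) and Jensen's inequality give
\begin{equation}
Y\le1+\ln(19/16)<1.172 .
\end{equation}
Each of $t$ and $t'$ exceeds $L$ with probability $\max(0,1-L/K)$. With
$j=K-L$, we therefore have
\begin{equation}
K\,\langle\theta(L-t)\,\theta(L-t')\rangle\ge L-|j| .
\label{tri}
\end{equation}
This step does not use the small-angle approximation. The mean of $J$ over
the two Gaussians and over the sign of $j$ is $2L+j^2/2$. Applying Jensen's
inequality to $1/J$,
\begin{align}
X&\ge\sqrt{\frac2{\pi L}}\int_{-L}^{L}\frac{(L-|j|)\,dj}{2L+j^2/2}
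\nonumber\\
&=\sqrt{\frac8\pi}\left[\arctan n-\frac{\ln(1+n^2)}{2n}\right],
\end{align}
where $n=\sqrt L/2$. The last expression increases with $L$ and exceeds
$1.196$ at $L=20$. Hence $X-Y>0.02$ for all $L\ge20$. This remains true if
the Gaussian is cut off at a large fixed value of $|x|/\sqrt L$.

For $0<L\le20$ we use Eq.~(\ref{flat}) with $\phi=\theta(\rho-v)/v^2$, where
${\bf v}=(x/2,\sqrt3\,\kv/2)$. Its integral is $M=32\pi\rho/3$. Under the
weight $\phi/M$, denoted by a bar, ${\bf v}$ is isotropic and $v$ is uniform
in $[0,\rho]$. The moments are
\begin{gather*}
\overline{x^2}=\tfrac49\rho^2,\qquad \bar t=\tfrac29\rho^2,\qquad
\overline{t^2}=\tfrac8{75}\rho^4,\\
\bar K=\tfrac{16}{27}\rho^2,\qquad
\overline{K^2}=\tfrac{16}9\big(2\,\overline{t^2}+\tfrac52\,\bar t^{\,2}\big)
<\tfrac35\rho^4 .
\end{gather*}
They give
\begin{equation}
\bar J\le\tfrac{40}{27}\rho^2+\tfrac12L^2-\tfrac{16}{27}L\rho^2
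+\tfrac3{10}\rho^4 .
\end{equation}
By Eq.~(\ref{b1}), the first term of Eq.~(\ref{flat}) is at most
$(M/L)(5/3+2\rho^2/45)$. By Jensen's inequality, the term subtracted is at
least $M^2/(\pi^2\bar J)$. It is therefore sufficient that
\begin{equation}
\frac{32}{3\pi}\,\rho L>\left(\frac53+\frac{2\rho^2}{45}\right)\bar J .
\label{cond}
\end{equation}
For $L\le1$ take $\rho=L/2$. The left side then exceeds $1.69L^2$, while the
right side is below $1.47L^2$. For $1\le L\le20$ take $\rho^2=4L/5$. Now
Eq.~(\ref{cond}) follows from
\[
3.036\sqrt L>(1.667+0.0356L)(1.186+0.218L).
\]
This holds at $L=1$ ($3.03>2.40$) and at $L=20$ ($13.57>13.20$). It holds in
between because the difference of the two sides is concave. Both integrals
in Eq.~(\ref{flat}) converge at $v=0$, so $\phi$ can be cut off there and
smoothed without losing the inequality.

For $L=0$ we use small values of $\wv=(x,\kv)$. There
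$J\simeq w^2+w'^2+\wv\cdot\wv'$ and
\begin{equation}
\ln\hat y\simeq\frac{\sqrt3}2\,w\,(1-\eta\cos\Theta),\qquad
\eta=\frac1{\sqrt3},
\label{eta}
\end{equation}
with $\cos\Theta=x/w$. The form (\ref{flat}) is now scale invariant. On
functions $w^{-2+is}\Phi(\wv/w)$ it reduces, up to a positive factor, to the
angular operator $1-\eta\cos\Theta-m(s)$. The operator $m(s)$ is diagonal in
angular momentum, with eigenvalues
\begin{align}
m_l(s)&=\frac4{\sqrt3\,\pi}\int_0^\infty\!dr\,r^{is}
 \int_{-1}^1\frac{P_l(\tau)\,d\tau}{1+r^2+r\tau}\nonumber\\
&=\frac8{\sqrt3}\int_{\pi/3}^{2\pi/3}\!d\alpha\,P_l(2\cos\alpha)\,
 \frac{\sinh s\alpha}{\sinh\pi s}.
\label{ml}
\end{align}
For constant $\Phi$ the term in $\eta$ averages to zero, and
$m_0(0)=4\pi/3\sqrt3>1$. Thus $X>Y$ for $\phi=w^{-2}F(\ln w)$, provided $F$
is slowly varying and has compact support at small $w$.

Each of the trial functions used for $0\le L\le20$ also works for
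neighboring values of $L$. Finitely many of them therefore cover this
interval. Together with the estimate for $L\ge20$, they give $X-Y\ge r_0>0$
for all $L$. We set $\sigma=e^{r_0/2}$, and choose $c$ and $g$ so small that
the terms dropped in Eq.~(\ref{XY}) are below $r_0/4$. Then $W_E<0$ on the
line (\ref{line}), and by continuity slightly below it. This proves
Eq.~(\ref{main}).

The binding is much stronger when $\kappa\ll-\delta\ll g$, which corresponds
to large $L$. Take $\phi=f(\nu)\,\theta(L-t)$ with $x=\sqrt{2L}\,\nu$. As
$L\to\infty$, $\hat y$ tends to $(1+\nu^2)/(1-t/L)$, and Eq.~(\ref{b2})
justifies taking the limit in $Y$. In $X$ the integral over $K$ concentrates
at $K=L$. Using Eq.~(\ref{tri}),
\begin{align}
\liminf_{L\to\infty}(X-Y)\int\! f^2d\nu\ge{}&
 2\!\int\!\frac{f(\nu)f(\nu')\,d\nu\,d\nu'}{\sqrt{1+\nu^2+\nu'^2}}
 \nonumber\\
&-\!\int\![1+\ln(1+\nu^2)]f^2d\nu .
\end{align}
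Choose $f=(1+\nu^2)^{-1/2}$, cut off at arbitrarily large $\nu$. Then
$\int f^2d\nu=\pi$, and the last integral is $\pi(1+2\ln2)$. With
$\nu=\tan\beta$, the double integral is
$4\int_0^{\pi/2}{\bf K}(\sin\beta)\,d\beta=\Gamma(1/4)^4/4\pi$, where
${\bf K}$ is the complete elliptic integral \cite{GR}. We may thus use any
$\sigma>1$ with
\begin{equation}
\ln\sigma<\frac{\Gamma(1/4)^4}{2\pi^2}-1-2\ln2=6.367\ldots
\end{equation}
By Eq.~(\ref{pair}), a pair of momentum $2+\delta$ is bound by
$B_2\simeq\kappa|\delta|$. This is also the depth of the continuum edge
below $3\Delta$. In this regime, therefore,
\begin{equation}
3\Delta-\omega_3>580\,B_2 .
\label{ratio}
\end{equation}

A second effect occurs at $Q=3Q_c/2$, where each pair at threshold has the
momentum $Q_c$ of the end point. Set $\lambda=U_c/2$ and $L=0$, so that $E$
is the free threshold. Equation~(\ref{D}) becomes
\[
D=\ln\hat y+R(U,\gamma)-R(U_c,0)=\ln\hat y+O(\gamma/g).
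\]
When $a>0$ we have $x\ge2a$, and hence $\hat\gamma^2\ge3a^2$. For either
sign of $a$ it follows that $\hat y\ge1+0.42\,\gamma/\lambda$. The resulting
lower bound on $D$ is concave in $\gamma$, vanishes at $\gamma=0$, and is of
order $1/g$ at $\gamma=c_1g$. Thus $D>0$ for $0<\gamma\le c_1g$, and larger
$\gamma$ is treated as before. No pair-plus-roton continuum lies below $E$.

For small $w$, Eq.~(\ref{eta}) holds for $D$ itself, with coefficients
corrected only by $O(\kappa/g)$. The function $F(\ln w)$ can therefore be
translated to arbitrarily small $w$ while $W_E$ stays negative. Cross terms
between translates decay exponentially with their distance in $\ln w$.
Widely spaced translates thus span negative subspaces of any dimension.
{\em At $Q=3Q_c/2$ there are infinitely many undamped levels, accumulating
at the threshold.}

This is an Efimov effect \cite{Efimov,Naidon}, with the total momentum
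acting as the parameter that tunes the resonance. It differs from the usual
one through the term in $\eta$. The inverse scattering length of a pair is
proportional to $Q_c-q$, and so is linear in the momentum of the spectator.
Momentum-dependent scattering lengths have been proposed for cold atoms
\cite{Jie}. Here the dependence is as important as the kinetic term at every
scale, and it changes the exponent.

To find the exponent, note that the integral over $\tau$ in Eq.~(\ref{ml})
equals $(-1)^l(2/r)\,{\cal Q}_l(r+1/r)$. The Legendre function ${\cal Q}_l$
is positive and decreases with $l$. Consequently
$|m_l(s)|\le|m_1(0)|<0.274$ for $l\ge1$, and $|m_l(s)|\le m_2(0)<0.046$ for
$l\ge2$. Since $1-\eta>0.274$, the angular operator is positive on $l\ge1$,
and only one channel can bind. The matrix elements of $\cos\Theta$ obey
$\langle l|\cos\Theta|l+1\rangle^2=(l+1)^2/[(2l+1)(2l+3)]$. Eliminating
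$l\ge1$, we obtain the condition for a zero mode,
\begin{equation}
1-m_0(s)=\frac{1/9}{1-m_1(s)-4/(45\,T)},
\label{sec}
\end{equation}
where
\begin{align*}
m_0&=\frac8{\sqrt3}\,\frac{\sinh(\pi s/6)}{s\cosh(\pi s/2)},\\
m_1&=-\frac8{\sqrt3}\,
\frac{s\cosh(\pi s/6)-\sqrt3\sinh(\pi s/6)}{(1+s^2)\sinh(\pi s/2)} .
\end{align*}
The tail of the continued fraction is $T=1-m_2-(3/35)/(1-m_3-\cdots)$. Its
numerators are at most $3/35$, so the bound on $m_l$ gives $0.85<T<1.05$.

As $s$ goes from $1.08$ to $1.09$, the left side of Eq.~(\ref{sec}) rises
from $0.096$ to $0.108$. The right side stays between $0.101$ and $0.104$.
The root $s_0$ therefore lies between these two values of $s$. The level
spacing now follows from Efimov's standard matching argument
\cite{Efimov,Naidon}. A shallow state oscillates as
$w^{-2}\cos(s_0\ln w+{\rm const})$ between the square root of its binding
energy and $w\sim1$, where the phase is fixed. Successive binding energies
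thus tend to the ratio
\begin{equation}
e^{2\pi/s_0}\approx3.3\times10^2,\qquad 1.08<s_0<1.09 .
\end{equation}
Setting $\eta=0$ would give back the usual $s_0=1.006$ and the ratio 515.

Three remarks concern the application to the real liquid. First, our results
are statements about the Hamiltonian (\ref{H}). The attraction between
parallel rotons is an input, extrapolated to $2Q_R$ from the fit of
Ref.~\cite{Pistolesi}. We have not treated momentum-dependent vertices, such
as phonon exchange, which matters at zero total momentum
\cite{Bedell,Voith}. With $\mu=0.14$ helium masses, the fitted $V_4$ alone
gives $g\approx0.1$. This is small, but we have not shown that it is small
enough for Eq.~(\ref{ratio}) to apply quantitatively.

Second, Eq.~(\ref{H}) omits processes that change the number of rotons. The
measured dispersion \cite{Godfrin} indicates that they are closed. Decay of
a state near $(3Q_R,3\Delta)$ requires products whose ratio of energy to
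momentum is close to $\Delta/Q_R$. The curve reaches this ratio only around
the roton minimum and at the end of the plateau, and both regions are
included in Eq.~(\ref{H}). The states are also far too slow to radiate
phonons. We assume that no excitation of another kind, such as a small
vortex ring, lies lower at this momentum.

Third, the lowest level has a positive amplitude $\phi$ and hence zero
helicity, so symmetry allows it to appear in $S(\Qv,\omega)$. Its weight
involves the three-excitation part of the density operator, which we have
not calculated. The Efimov levels, on the scale $\kappa^2/\mu$, are far
below present resolution. The best candidate for observation is the more
deeply bound level just below $Q=5.8$~\Am\ and $\omega=2.2$~meV. We make no
claim for momenta between $Q_c$ and the interval of Eq.~(\ref{main}), or for
more than three rotons.

To conclude, the end of the Landau branch is not the end of the discrete
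spectrum in the hybridization model. The weak attraction that keeps the
branch below $2\Delta$ also binds three rotons throughout an interval around
$3Q_R$, and binds them much more strongly than two. The end point $Q_c$
itself implies an infinite series of undamped levels at $3Q_c/2$, with a
modified Efimov exponent.

\end{document}
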